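\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A direct proof of multiplicity for the Yamabe problem]{A direct proof of multiplicity for the Yamabe problem on collapsing homogeneous fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
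\subjclass[2020]{Primary: 53C18, 53C30; Secondary: 53C21, 58E30, 58J05}

\begin{document}

\begin{abstract}
Let $g_t$ be obtained by shrinking the fibers of a homogeneous fibration whose fibers have positive scalar curvature. Bettiol and Piccione proved that $[g_t]$ contains at least $3$ unit volume metrics of constant scalar curvature, for a set of values of $t$ accumulating at $0$. We give a short proof that uses neither bifurcation theory nor the solution of the Yamabe problem. It consists of a subcritical minimization on the base and one inequality satisfied by the minimizers. The proof applies to every small $t$, and the $3$ metrics can be taken pairwise non-isometric.
\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem asks for metrics of constant scalar curvature in the conformal class of a closed Riemannian manifold $(M,g)$ of dimension $m\geq3$. We normalize the volume to be $1$, write $[g]_1$ for the set of unit volume metrics conformal to $g$, and call its members of constant scalar curvature \emph{solutions}. They are the critical points on $[g]_1$ of the Hilbert--Einstein functional. By the work of Yamabe, Trudinger, Aubin and Schoen, this functional always has a minimizer, see \cite{lp}. This note concerns conformal classes with several solutions.

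Let $H\subsetneq K\subsetneq G$ be compact connected Lie groups, with Lie algebras $\mathfrak h\subsetneq\mathfrak k\subsetneq\mathfrak g$, and consider the \emph{homogeneous fibration}
\begin{equation}\label{eq:homfib}
K/H\longrightarrow G/H\stackrel{\pi}{\longrightarrow}G/K.
\end{equation}
Write $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and $\mathfrak k=\mathfrak h\oplus\mathfrak p$, where $\mathfrak m$ and an inner product on it are $\Ad(K)$-invariant, and $\mathfrak p$ and an inner product on it are $\Ad(H)$-invariant. These inner products and their orthogonal sum define \emph{compatible} homogeneous metrics on the three spaces. Multiplying the inner product on $\mathfrak p$ by $t^2$ gives a $G$-invariant metric $g_t$ on $G/H$. Its unit volume multiple $\hat g_t$ is a solution, because it is homogeneous.

\begin{mainthm}\label{thm:main}
Suppose that \eqref{eq:homfib} carries compatible metrics and that $K/H$ has positive scalar curvature. There is $t_0\in\left]0,1\right[$ such that, for every $t\in\left]0,t_0\right[$:
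\begin{itemize}
\item[(i)] the class $[g_t]_1$ contains uncountably many solutions that are not $G$-invariant, and hence differ from $\hat g_t$;
\item[(ii)] there are two such solutions whose scalar curvatures differ from each other and from that of $\hat g_t$. In particular, these three metrics are pairwise non-isometric.
\end{itemize}
\end{mainthm}

The main theorem of Bettiol and Piccione \cite{bp} provides two solutions that are not $G$-invariant, for $t$ in a set accumulating at $0$, assuming also that $H$ is normal in $K$ or $K$ is normal in $G$. Each of (i) and (ii) contains that theorem. Part (i) counts distinct metrics, as the statement in \cite{bp} does. Part (ii) shows that the conclusion survives when isometric metrics are identified.

Nonuniqueness on $S^1\times S^{m-1}$ goes back to Kobayashi \cite{kobayashi} and Schoen \cite{schoen}, and de Lima, Piccione and Zedda \cite{lpz} studied general products by bifurcation. The proof in \cite{bp} analyzes the spectrum of $g_t$, applies the equivariant bifurcation theorem of Smoller and Wasserman \cite{sw} to find one new solution, and takes the Yamabe minimizer as the other. Otoba and Petean \cite{op} simplified and generalized the bifurcation step by working with a subcritical equation on the base. For products, Petean \cite{petean} obtained many solutions for all small $t$ by applying Lusternik--Schnirelmann theory to such an equation, following Benci, Bonanno and Micheletti \cite{bbm}. That method requires comparison with the ground state in Euclidean space and a center of mass construction.

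We also work on the base, but we only minimize. The second variation at a minimizer bounds the variance of every smooth function, with respect to the volume of the minimizing metric, by a constant times $1/\scal(g_t)$ (Proposition~\ref{prop:var}). For small $t$ the minimizer is therefore nonconstant, and its $G$-translates prove (i). The same inequality shows that a minimizer among functions invariant under a subgroup $\Gamma\subset G$ concentrates on a single $\Gamma$-orbit. Comparing three groups $\{e\}\subset\Gamma\subset G$ then proves (ii). Apart from standard formulas for submersions, the proof of (i) uses only the Rellich--Kondrachov theorem, elliptic regularity and the maximum principle. Part (ii) adds weak compactness of probability measures and a basic fact on Weyl groups. The bifurcation values found in \cite{bp,op} play no role, and we make no claim about them.

Several of these ideas have earlier sources. Minimization over functions of one factor of a product appears in \cite{afp}. Exhibiting a second solution by showing that the obvious one is not a minimizer is a familiar argument, see \cite[Rem 7.2]{bp2}, and continua of translated solutions already occur on $S^1\times S^{m-1}$. Producing solutions of different energies from different isometry groups is the method of Hebey and Vaugon \cite{hv}, extended by Dellinger \cite{dellinger}. There the energies are separated through best constants in Sobolev inequalities. Finally, the passage from a spectral gap to concentration of measure is that of Gromov and Milman \cite{gm}. Our contribution is to separate the energies by the variance inequality, and to find a suitable group $\Gamma$ for every $G/K$.

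A second theorem in \cite{bp} replaces homogeneity with curvature pinching. For completeness, we recover it from the same reduction and the classical three critical points argument. The pinching is not needed, as is already known from \cite{op}.

\begin{mainthm}\label{thm:general}
Let $M\to B$ be a Riemannian submersion of closed connected manifolds, $\dim B\geq1$, with totally geodesic fibers of positive scalar curvature. Suppose that each metric $g_t$, obtained by scaling the fibers by $t^2$, has constant scalar curvature. Then $[g_t]_1$ contains at least $3$ solutions for all small $t$, with the possible exception of a sequence tending to $0$.
\end{mainthm}

Section~\ref{sec:var} sets up the minimization on the base, and Section~\ref{sec:conc} proves the variance inequality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hom} and illustrated in Section~\ref{sec:ex}. Section~\ref{sec:nonhom}, on which nothing else depends, proves Theorem~\ref{thm:general}.

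\section{Variational framework on the base}\label{sec:var}

In this section and the next, $F\to M\stackrel{\pi}{\to}B$ is a submersion as in Theorem~\ref{thm:general}. This includes \eqref{eq:homfib}, whose fibers are totally geodesic by \cite[Thm 9.80]{besse}. Since $\scal_F>0$, we have $\dim F\geq2$, so $m=\dim M\geq3$. Laplacians are taken with nonnegative spectrum, and we set
\[
a=\frac{4(m-1)}{m-2},\qquad p=\frac{2m}{m-2},\qquad\text{so that}\qquad\frac{a}{p-2}=m-1.
\]

\subsection{Reduction to the base}
For each $t$, the map $\pi\colon(M,g_t)\to B$ is a Riemannian submersion with totally geodesic, mutually isometric fibers, and
\begin{equation}\label{eq:scal}
s_t:=\scal(g_t)=t^{-2}\,\scal_F+\scal_B\circ\pi-t^2\|A\|^2,
\end{equation}
where $A$ is the O'Neill tensor of $g_1$, see \cite[9.56 and 9.67--9.70]{besse}. Thus $s_t$ is strictly decreasing in $t$, and $s_t\to+\infty$ as $t\to0$. We only consider values of $t$ with $s_t>0$.

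The fibers have equal volumes, so $\nu=\pi_*\vol_{g_t}$ is the Riemannian measure of $B$ times a constant depending on $t$. They are minimal, so $\Delta_{g_t}(u\circ\pi)=(\Delta_Bu)\circ\pi$ for every smooth function $u$ on $B$, see \cite{bbb}. Recall also that the metric $\phi^{p-2}g_t$ has volume element $\phi^p\vol_{g_t}$ and scalar curvature $\phi^{1-p}(a\Delta_{g_t}\phi+s_t\phi)$. Consequently, if a smooth function $u>0$ on $B$ and a constant $c$ satisfy
\begin{equation}\label{eq:base}
a\Delta_Bu+s_tu=c\,u^{p-1},\qquad\int_Bu^p\,\dd\nu=1,
\end{equation}
then $(u\circ\pi)^{p-2}g_t$ is a solution in $[g_t]_1$, with scalar curvature $c$. Different functions give different metrics, and the constant solution of \eqref{eq:base} gives $\hat g_t$.

\subsection{Invariant minimizers}
For a compact group $\Gamma$ acting isometrically on $B$, possibly the trivial group, define
\begin{gather*}
E_t(u)=\int_B\big(a|\nabla u|^2+s_tu^2\big)\,\dd\nu,\\
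Y_t(\Gamma)=\inf\Big\{E_t(u):u\in W^{1,2}(B)\text{ is $\Gamma$-invariant and }\textstyle\int_B|u|^p\,\dd\nu=1\Big\}.
\end{gather*}
A smooth positive function attaining this infimum will be called a \emph{$\Gamma$-minimizer}.

\begin{lemma}\label{lem:min}
A $\Gamma$-minimizer exists, and each one satisfies \eqref{eq:base} with $c=Y_t(\Gamma)>0$.
\end{lemma}

\begin{proof}
Since $\dim B<m$, the exponent $p$ is subcritical on $B$, and the embedding $W^{1,2}(B)\subset L^p(B)$ is compact. Moreover, $E_t^{1/2}$ is an equivalent norm on $W^{1,2}(B)$. A minimizing sequence thus has a subsequence converging weakly in $W^{1,2}$ and strongly in $L^p$. Its limit $u$ attains the infimum $c=Y_t(\Gamma)$, so $c>0$. Replacing $u$ with $|u|$, we may assume $u\geq0$.

For any nonnegative $u$ attaining the infimum, the linear functional
\[
\varphi\longmapsto\int_B\big(a\langle\nabla u,\nabla\varphi\rangle+s_tu\varphi-c\,u^{p-1}\varphi\big)\,\dd\nu
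\]
vanishes on invariant functions. It takes the same value on $\varphi$ and on the $\Gamma$-average of $\varphi$, so it vanishes identically. Hence $u$ is a weak solution of \eqref{eq:base}. Subcritical elliptic regularity and the strong maximum principle show that $u$ is smooth and positive, as in \cite[\S4]{lp}.
\end{proof}

\section{Concentration of minimizers}\label{sec:conc}

For a probability measure $\mu$ on $B$, write $\Var_\mu(f)=\int f^2\,\dd\mu-\big(\int f\,\dd\mu\big)^2$.

\begin{proposition}\label{prop:var}
Let $u$ be a $\Gamma$-minimizer and let $\mu=u^p\nu$. Every smooth $\Gamma$-invariant function $f$ on $B$ satisfies
\begin{equation}\label{eq:var}
\Var_\mu(f)\leq\frac{m-1}{s_t}\,\max_B|\nabla f|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $c=Y_t(\Gamma)$. Subtracting a constant from $f$, we may assume $\int f\,\dd\mu=0$. For any smooth $h$, we have $|\nabla(uh)|^2=u^2|\nabla h|^2+\langle\nabla u,\nabla(uh^2)\rangle$. Integration by parts and \eqref{eq:base} then give
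\[
E_t(uh)=a\int_Bu^2|\nabla h|^2\,\dd\nu+c\int_Bh^2\,\dd\mu.
\]
Take $h=1+\varepsilon f$ with $\varepsilon$ small. As $uh$ is invariant, $E_t(uh)\geq c\big(\int h^p\,\dd\mu\big)^{2/p}$. Expanding both sides, this reads
\[
c+\varepsilon^2\Big(a\int_Bu^2|\nabla f|^2\,\dd\nu+c\,\Var_\mu(f)\Big)\geq c+\varepsilon^2(p-1)\,c\,\Var_\mu(f)+O(\varepsilon^3).
\]
Since $a/(p-2)=m-1$, it follows that
\begin{equation}\label{eq:stab}
c\,\Var_\mu(f)\leq(m-1)\int_Bu^2|\nabla f|^2\,\dd\nu.
\end{equation}
Finally, $s_t\int u^2\,\dd\nu\leq E_t(u)=c$, which gives \eqref{eq:var}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:stab} is the usual stability condition $\lambda_1\geq\scal/(m-1)$ for the metric $(u\circ\pi)^{p-2}g_t$, tested on invariant functions of the base. The point of \eqref{eq:var} is that its right-hand side involves neither $u$ nor $c$, and tends to $0$ with $t$.
\end{remark}

\section{Multiplicity on homogeneous fibrations}\label{sec:hom}

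We now return to \eqref{eq:homfib}, so $B=G/K$. Since $g_t$ is $G$-invariant and $\pi$ is equivariant, the metric $(u\circ\pi)^{p-2}g_t$ is $G$-invariant only if $u$ is constant.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
Let $u$ be a minimizer for the trivial group, and fix a nonconstant smooth function $f$ on $B$. If $u$ is constant, then $\mu$ is the normalized Riemannian measure of $B$, so $\Var_\mu(f)$ is a positive number independent of $t$. For small $t$ this contradicts \eqref{eq:var}. Hence $u$ is nonconstant.

The translates $u\circ\gamma$, $\gamma\in G$, are also nonconstant solutions of \eqref{eq:base}. They form a connected subset of $C^0(B)$, because $G$ is connected. This subset has more than one point, because $G$ is transitive and $u$ is nonconstant. It is therefore uncountable.
\end{proof}

This already proves the main theorem of \cite{bp}.

\subsection{Non-isometric solutions}
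The solutions just found are isometric to one another. To obtain a different one, we impose a symmetry.

\begin{proposition}\label{prop:strict}
Let $\Gamma'\subset\Gamma$ be closed subgroups of $G$ such that no $\Gamma$-orbit in $B$ is a single $\Gamma'$-orbit. Then $Y_t(\Gamma')<Y_t(\Gamma)$ for all small $t$.
\end{proposition}

\begin{proof}
Clearly $Y_t(\Gamma')\leq Y_t(\Gamma)$. Suppose that equality holds along a sequence $t_j\to0$. Choose a $\Gamma$-minimizer for each $t_j$; it is then also a $\Gamma'$-minimizer. After passing to a subsequence, the associated measures $\mu_j$ converge weakly to a $\Gamma$-invariant probability measure $\mu$.

By \eqref{eq:var}, every smooth $\Gamma'$-invariant function has zero variance for $\mu$, so it is constant on $\supp\mu$. Such functions separate $\Gamma'$-orbits: average over $\Gamma'$ a smooth function equal to $0$ on one orbit and to $1$ on another. Thus $\supp\mu$ lies in one $\Gamma'$-orbit. But $\supp\mu$ is nonempty and $\Gamma$-invariant, so it contains a $\Gamma$-orbit. This contradicts the hypothesis.
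\end{proof}

\begin{lemma}\label{lem:group}
Some closed subgroup $\Gamma\subset G$ is not transitive on $B$ and has no fixed point in $B$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $G$. Suppose first that $T$ has no fixed point, and let $T_q=\{z\in T:z^q=e\}$. Every element of $T$ is a limit of elements $z_q\in T_q$ as $q\to\infty$. If each $T_q$ had a fixed point $x_q$, then an accumulation point of the $x_q$ would be fixed by $T$. So some $T_q$ has no fixed point. Being finite, it is not transitive.

Suppose now that $T$ fixes a point $x$, and let $\Gamma$ be the normalizer of $T$. The orbit $\Gamma x$ is finite, so $\Gamma$ is not transitive. If $\Gamma$ had a fixed point, it would lie in a conjugate $K'$ of $K$. Then $K'$ and $G$ would have the same maximal torus $T$ and the same Weyl group $\Gamma/T$. In a compact connected Lie group, the reflections in the Weyl group correspond bijectively to the pairs of opposite roots, see \cite[Ch.~V]{btd} and \cite[\S1.14]{humphreys}. The dimension of the group is thus its rank plus twice the number of reflections. We would get $\dim K=\dim G$, which is impossible since $G$ is connected and $K\neq G$.
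\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
With $\Gamma$ as in Lemma~\ref{lem:group}, Proposition~\ref{prop:strict} applies to both inclusions $\{e\}\subset\Gamma\subset G$. Hence, for all small $t$,
\[
Y_t(\{e\})<Y_t(\Gamma)<Y_t(G).
\]
By Lemma~\ref{lem:min}, these numbers are the scalar curvatures of three solutions in $[g_t]_1$. The last solution is $\hat g_t$, since the $G$-minimizer is constant. The first two therefore come from nonconstant functions, and are not $G$-invariant.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The twistor fibration $S^2\to\mathbb CP^{2k+1}\to\mathbb HP^k$, $k\geq1$, corresponds to $H=\Sp(k)\times\U(1)$, $K=\Sp(k)\times\Sp(1)$ and $G=\Sp(k+1)$. It satisfies neither of the normality conditions of \cite{bp}, but Theorem~\ref{thm:main} applies. Here $\Gamma$ is the normalizer of the diagonal torus, which permutes the $k+1$ fixed points of that torus transitively.
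\end{example}

\begin{example}
Longer chains of subgroups give more solutions. In the setting of Theorem~\ref{thm:main}, suppose that $\rank K<\rank G$, as happens whenever $K$ is normal in $G$. Then $T$ has no fixed point in $B$, and we may fix $q$ such that $T_q$ has none.

We claim that $T_{q^j}x\neq T_{q^{j+1}}x$ for all $x\in B$ and $j\geq0$. Suppose that these orbits coincide, and write a given $w\in T_q$ as $z^{q^j}$ with $z\in T_{q^{j+1}}$. For some $y\in T_{q^j}$ the element $y^{-1}z$ fixes $x$, and so does $(y^{-1}z)^{q^j}=w$. Then $T_q$ fixes $x$, a contradiction.

By Proposition~\ref{prop:strict}, for each $k$ we have $Y_t(T_q)<\cdots<Y_t(T_{q^k})$ once $t$ is small. Thus the number of pairwise non-isometric solutions in $[g_t]_1$ tends to infinity as $t\to0$.
\end{example}

\section{Multiplicity on non-homogeneous fibrations}\label{sec:nonhom}

Without symmetry, we use the following case of the Morse relations, see \cite[Ch.~I, \S4]{chang} or \cite[Ch.~8]{mw}. Let $E$ be a $C^2$ function on a complete $C^2$ Riemannian Hilbert manifold $S$, bounded below and satisfying the Palais--Smale condition. Suppose that $E$ has finitely many critical points, each either a local minimum or nondegenerate of finite index. Then $\chi(S)=\sum(-1)^{\text{index}}$, where local minima are counted with index $0$.

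\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume that $s_t/(m-1)$ is larger than the first positive eigenvalue of $\Delta_B$ and is not an eigenvalue. By \eqref{eq:scal}, this holds for all small $t$ outside a sequence tending to $0$. Write $u_\pm=\max\{\pm u,0\}$, give $W^{1,2}(B)$ the inner product defined by $E_t$, and consider the closed $C^2$ hypersurface
\[
S=\Big\{u\in W^{1,2}(B):\textstyle\int_Bu_+^p\,\dd\nu=1\Big\}.
\]
It is contractible, by rescaling $(1-\tau)u+\tau$, $\tau\in[0,1]$, so that it lies in $S$.

A critical point of $E_t|_S$ satisfies $a\Delta_Bu+s_tu=c\,u_+^{p-1}$. Testing with $u_-$ gives $u_-=0$, so $u$ is a smooth positive solution of \eqref{eq:base}, as in Lemma~\ref{lem:min}. A Palais--Smale sequence $u_j$ is bounded, and
\[
u_j-c_j(a\Delta_B+s_t)^{-1}(u_j)_+^{p-1}\longrightarrow0\quad\text{in }W^{1,2}(B)
\]
for some numbers $c_j$. Pairing with $u_j$ shows that the $c_j$ are bounded. The compactness of $W^{1,2}(B)\subset L^p(B)$ then yields a convergent subsequence.

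Since $E_t(u)\geq E_t(u_+)$, a minimizer $u_1$ for the trivial group also minimizes $E_t|_S$. At the constant solution $u_0$, the Hessian of $E_t|_S$ is
\[
v\longmapsto2a\int_B\Big(|\nabla v|^2-\frac{s_t}{m-1}\,v^2\Big)\,\dd\nu,\qquad\text{where }\int_Bv\,\dd\nu=0.
\]
By the choice of $t$, it is nondegenerate of finite index $k\geq1$, so $u_0\neq u_1$. If there were no third critical point, we would have $1=\chi(S)=1+(-1)^k$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afp} K.~Akutagawa, L.~A.~Florit, and J.~Petean, \emph{On Yamabe constants of Riemannian products}, Comm. Anal. Geom. \textbf{15} (2007), 947--969.

\bibitem{bbm} V.~Benci, C.~Bonanno, and A.~M.~Micheletti, \emph{On the multiplicity of solutions of a nonlinear elliptic problem on Riemannian manifolds}, J. Funct. Anal. \textbf{252} (2007), 464--489.

\bibitem{bbb} L.~B\'erard-Bergery and J.-P.~Bourguignon, \emph{Laplacians and Riemannian submersions with totally geodesic fibres}, Illinois J. Math. \textbf{26} (1982), 181--200.

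\bibitem{besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{bp} R.~G.~Bettiol and P.~Piccione, \emph{Multiplicity of solutions to the Yamabe problem on collapsing Riemannian submersions}, Pacific J. Math. \textbf{266} (2013), 1--21; arXiv:1304.5510.

\bibitem{bp2} R.~G.~Bettiol and P.~Piccione, \emph{Global bifurcation for a class of nonlinear ODEs}, S\~ao Paulo J. Math. Sci. \textbf{16} (2022); arXiv:2107.08181.

\bibitem{btd} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Springer, 1985.

\bibitem{chang} K.-C.~Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.

\bibitem{dellinger} M.~Dellinger, \emph{Multiplicity for critical and overcritical equations}, Adv. Nonlinear Stud. \textbf{8} (2008), 303--326; arXiv:0804.1009.

\bibitem{gm} M.~Gromov and V.~D.~Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

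\bibitem{hv} E.~Hebey and M.~Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et multiplicit\'e pour les probl\`emes de Nirenberg et Yamabe}, Indiana Univ. Math. J. \textbf{41} (1992), 377--407.

\bibitem{humphreys} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem{kobayashi} O.~Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. \textbf{279} (1987), 253--265.

\bibitem{lp} J.~M.~Lee and T.~H.~Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{lpz} L.~L.~de Lima, P.~Piccione, and M.~Zedda, \emph{On bifurcation of solutions of the Yamabe problem in product manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012), 261--277.

\bibitem{mw} J.~Mawhin and M.~Willem, \emph{Critical point theory and Hamiltonian systems}, Springer, 1989.

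\bibitem{op} N.~Otoba and J.~Petean, \emph{Bifurcation for the constant scalar curvature equation and harmonic Riemannian submersions}, J. Geom. Anal. \textbf{30} (2020); arXiv:1611.06709.

\bibitem{petean} J.~Petean, \emph{Multiplicity results for the Yamabe equation by Lusternik--Schnirelmann theory}, J. Funct. Anal. \textbf{276} (2019); arXiv:1611.01177.

\bibitem{schoen} R.~Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. \textbf{1365}, Springer, 1989, 120--154.

\bibitem{sw} J.~Smoller and A.~G.~Wasserman, \emph{Bifurcation and symmetry-breaking}, Invent. Math. \textbf{100} (1990), 63--95.

\end{thebibliography}

\end{document}
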